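\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand\E{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf{1}}
\newcommand\whp{w.h.p.}
\newcommand\wop{w.o.p.}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The threshold for harmonious labellings of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A graph with $m$ edges is \emph{harmonious} if its vertices can be given distinct labels from $\ZZ_m$ so that
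the sums along the edges take every value exactly once.
In 1980 Graham and Sloane conjectured that trees are harmonious (with one label repeated), and proved that almost all graphs are not.
We determine the density at which a typical graph ceases to be harmonious.
The transition occurs at an explicit number $m^*=n\ln n+n\ln\ln n+o(n)$ of edges, and we locate it to within $O(\ln\ln\ln n)$ edges.
To first order the answer does not depend on the group structure:
$n\ln n$ is the sharp threshold for a rainbow copy of $G(n,m)$ in any balanced, locally bounded $m$-colouring of a complete graph.
In particular, $K_{2m+1}$ decomposes cyclically into copies of almost every graph with $n\leq 2m+1$ vertices and $m\leq(1-\eps)n\ln n$ edges.
The proof is a second moment argument based on estimates for permanents.
\end{abstract}

\section{Introduction and results}\label{Sec_intro}

Several classical problems on graph labellings and graph decompositions ask for a copy of a given graph
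in an edge-coloured complete graph that uses each colour exactly once.
The known positive results mostly concern trees and explicit families of graphs.
For most dense graphs, on the other hand, a counting argument shows that no such copy exists.
This leaves the question of how many edges a typical graph can have before the copies disappear.
We answer it here, with particular precision for the harmonious labellings of Graham and Sloane~\cite{GS}.

Let $V=\{1,\ldots,n\}$ and $N=\binom n2$, and let $G(n,m)$ be a uniformly random graph on $V$ with $m$ edges.
We write `\whp' for `with probability tending to one as $n\to\infty$', and $(q)_n=q(q-1)\cdots(q-n+1)$.
A \emph{harmonious labelling} of a graph on $V$ with $m\geq n$ edges is an injection $f:V\to\ZZ_m$ such that the
$m$ sums $f(u)+f(v)$ over the edges $uv$ are distinct.

\smallskip\noindent{\bf\em The counting bound.}
There are $(m)_n$ injections, and $m$ random elements of $\ZZ_m$ are distinct with probability about $e^{-m}$.
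This suggests, correctly, that $G(n,m)$ is not harmonious once $m$ is somewhat larger than $n\ln n$.
The theorem that almost all graphs fail to be harmonious~\cite{GS} is proved by counting of this kind.
The bound can be sharpened by symmetry.
If $f$ is harmonious, then so is $af+b$ for each unit $a\in\ZZ_m$ and each $b\in\ZZ_m$.
Thus the labellings come in classes of size $m\varphi(m)$, where $\varphi$ is Euler's function.
In the relevant range the expected number of classes turns out to be asymptotic to
\begin{equation}\label{eqlambda}
\lambda=\lambda(n,m)=\frac{(m)_n}{m\varphi(m)}\cdot\frac{m!}{m^m}\cdot e^{2m/n-1}.
\end{equation}

\smallskip\noindent{\bf\em The threshold.}
Our first theorem shows that this count is the only obstruction.

\begin{theorem}\label{Thm_harm}
Let $n\leq m\leq n^2/3$.
\begin{enumerate}
\item If $\lambda\to\infty$, then \whp\ $G(n,m)$ is harmonious, and it has $(1+o(1))m\varphi(m)\lambda$ harmonious labellings.
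\item If $\lambda\to0$, then \whp\ $G(n,m)$ is not harmonious.
\end{enumerate}
\end{theorem}

Near the threshold each additional edge divides $\lambda\varphi(m)$ by about $e$, so the transition is very abrupt.
Let $m^*$ be the largest $m\in[n,n^2/3]$ with $\lambda(n,m)\varphi(m)\geq m$.

\begin{corollary}\label{Cor_window}
We have $m^*=n\ln n+n\ln\ln n+o(n)$.
If $m\geq n$ and $m^*-m\to\infty$, then $G(n,m)$ is harmonious \whp\
If $m^*+2\ln\ln\ln n\leq m\leq n^2/3$, then \whp\ it is not.
\end{corollary}

\smallskip\noindent{\bf\em Arbitrary colourings.}
Most of the proof makes no use of arithmetic.
Let $Q$ be a set of size $q\geq n$, and let $\chi$ be a colouring of the edges of the complete graph on $Q$ with $m$ colours.
Call $\chi$ \emph{$\Delta$-balanced} if it satisfies the following conditions.
\begin{description}
\item[B1.] The sizes of any two colour classes differ by at most one.
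\item[B2.] No colour appears more than $\Delta$ times at any point of $Q$.
\end{description}
A \emph{labelling} is an injection $f:V\to Q$.
It gives the pair $uv$ the colour $\chi_f(uv)=\chi(f(u)f(v))$.
It is \emph{rainbow} for a graph with $m$ edges if every colour appears on exactly one edge.
Let $Z$ be the number of rainbow labellings of $G(n,m)$.

\begin{theorem}\label{Thm_rainbow}
Fix $\Delta\geq1$ and $0<\eps<1$. Let $\chi$ be any $\Delta$-balanced $m$-colouring on $q\geq n$ points.
\begin{enumerate}
\item If $m\leq(1-\eps)n\ln n$, then $Z\sim\E[Z]$ and $Z>0$ \whp
\item If $(1+\eps)n\ln n\leq m\leq n^2/3$, then $Z=0$ \whp
\end{enumerate}
\end{theorem}

Harmonious labellings are the case $Q=\ZZ_m$, $\chi(xy)=x+y$, $\Delta=1$.
The theorem also covers every $1$-factorisation of a complete graph.
A third example is $Q=\ZZ_{2m+1}$ with $\chi(xy)=\{x-y,y-x\}$ and $\Delta=2$.
Here the rainbow labellings are the \emph{$\rho$-labellings} of Rosa~\cite{Rosa}, and the $2m+1$ translates of a rainbow copy
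partition the edges of the complete graph.
We thus obtain an analogue of Ringel's conjecture for random graphs.

\begin{corollary}\label{Cor_Ringel}
If $(n-1)/2\leq m\leq(1-\eps)n\ln n$, then \whp\ $G(n,m)$ has a $\rho$-labelling, so that $K_{2m+1}$ decomposes into $2m+1$ copies of it.
If $(1+\eps)n\ln n\leq m\leq n^2/3$, then \whp\ it has no $\rho$-labelling.
\end{corollary}

\smallskip\noindent{\bf Discussion.}
Having a rainbow labelling is not a monotone property, since adding an edge changes the number of colours.
Hence the usual sharp threshold theorems are not available to boost a small probability of success,
and we need the second moment up to a factor $1+o(1)$.
We obtain it by writing the probability that two labellings are both rainbow as a permanent.

Condition {\bf B1} cannot be omitted.
A graph is \emph{graceful} if it has a rainbow labelling for $Q=\{0,\ldots,m\}$ and $\chi(xy)=|x-y|$.
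This colouring satisfies {\bf B2} with $\Delta=2$, but it behaves quite differently.

\begin{proposition}\label{Prop_graceful}
If $m\geq130n$, then \whp\ $G(n,m)$ is not graceful.
\end{proposition}

We do not determine the threshold for gracefulness.
Nor does Theorem~\ref{Thm_harm} cover the few values of $m$ at which $\lambda$ has constant order. There we expect the following.

\begin{conjecture}
If $\lambda\to c\in(0,\infty)$, then $G(n,m)$ is harmonious with probability $1-e^{-c}+o(1)$.
\end{conjecture}

\section{Related work}

Gallian~\cite{Gallian} surveys the many families of graphs that are known to be harmonious or graceful,
and Sudakov~\cite{Sudakov} describes the connection with rainbow subgraphs.
The general embedding results closest to ours allow spare colours.
Montgomery, Pokrovskiy and Sudakov~\cite{MPS1} proved that every $n$-vertex tree has an injective labelling with distinct edge sums
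in an abelian group of order $(1+o(1))n$.
The rainbow blow-up lemma of Ehard, Glock and Joos~\cite{EGJ} gives approximate results of this type for graphs of bounded degree.
Adamaszek, Allen, Grosu and Hladk\'y~\cite{AAGH} showed that almost all trees are approximately graceful.

Results without spare colours include the proofs of Ringel's conjecture for large trees~\cite{KS,MPS2},
the enumeration of additive triples of bijections by Eberhard, Manners and Mrazovi\'c~\cite{EMM},
and the work of M\"uyesser and Pokrovskiy~\cite{MP} on matchings, paths and cycles in groups.
All of these concern graphs of average degree at most two.
To our knowledge, it was not known for any fixed $c>1$ that $G(n,cn)$ is harmonious \whp, or that it has a $\rho$-labelling \whp

Second moment arguments that classify pairs of solutions by their overlap are standard for random constraint satisfaction problems;
see Achlioptas and Moore~\cite{AM}.
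Coja-Oghlan and Zdeborov\'a~\cite{CZ} restrict the count to well-behaved solutions and compare the local cluster of a
planted solution with the expected number of solutions.
Corollary~\ref{Cor_second} uses a comparison of this kind.

Two of our bounds on permanents come from Radhakrishnan's entropy proof of Br\'egman's theorem~\cite{Rad},
in a weighted form similar to that of Anari and Rezaei~\cite{AR}.
Lemma~\ref{Lemma_sharp} is a one-sided relative of McCullagh's determinantal approximation~\cite{McC}.
Our matrices can be sparse and are not doubly stochastic, so we give a separate proof,
starting from the well-known Gaussian representation of the matching polynomial.

\section{Preliminaries}

Implicit constants may depend on $\Delta$ and $\eps$, but not on $\chi$.
An event holds \emph{with overwhelming probability} (`\wop') if it fails with probability $\exp(-n^{\Omega(1)})$.
We write $\|\cdot\|$ for the Euclidean and the operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $J$ for the $m\times m$ all-ones matrix.
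We will use the bound $(q)_s\geq(q/e)^s$ repeatedly.
Condition {\bf B2} implies that
\begin{equation}\label{eqq}
n\leq q\leq\Delta m+1,
\end{equation}
and that each colour class is a union of at most $2\Delta$ matchings.

A \emph{random labelling} is a uniformly random injection $V\to Q$, and a \emph{random pair} consists of two independent ones.
A \emph{move} composes a labelling (or one member of a pair) with a transposition of $Q$.
It changes the labels of at most two vertices.
The following is a form of the method of typical bounded differences~\cite{Warnke}.

\begin{lemma}\label{Lemma_conc}
Let $F$ be a function of a random labelling or a random pair with $|F|\leq n^{O(1)}$, and let $b\geq1$.
Suppose that \wop\ no move changes $F$ by more than $b$.
Then for each fixed $\eta>0$ we have $|F-\E F|\leq bn^{1/2+\eta}$ \wop
\end{lemma}
\begin{proof}
Let $p=\exp(-n^{\Omega(1)})$ bound the probability of the exceptional event.
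Expose the labels one at a time, and stop if the conditional probability of this event exceeds $\sqrt p$.
By Doob's inequality we stop with probability at most $\sqrt p$.
Before we stop, the event has probability at most $q\sqrt p$ given any value of the next label.
The conditional distributions given two such values are coupled by transposing these values.
Hence the stopped Doob martingale of $F$ has increments at most $b+n^{O(1)}\sqrt p\leq2b$, and Azuma's inequality applies.
\end{proof}

We also need three results from the literature.
The first is the matrix Azuma inequality, applied to the Hermitian dilation.

\begin{lemma}[{\cite[Theorem~7.1]{Tropp}}]\label{Lemma_Azuma}
If $X_0,\ldots,X_k$ is a martingale of real $m\times m$ matrices with $\|X_i-X_{i-1}\|\leq b$ for all $i$, then
$\pr[\|X_k-X_0\|\geq t]\leq2m\exp(-t^2/(8kb^2))$.
\end{lemma}

\begin{lemma}[{Maurey and Pisier~\cite{Pisier}}]\label{Lemma_Pisier}
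If $F$ is a smooth integrable function of a standard Gaussian vector, then
$\E\exp(F-\E F)\leq\E\exp(2\|\nabla F\|^2)$.
\end{lemma}

\begin{lemma}[{Blum, Luby and Rubinfeld~\cite{BLR}}]\label{Lemma_BLR}
Suppose that $\tau:\ZZ_m\to\ZZ_m$ satisfies $\tau(x+x')=\tau(x)+\tau(x')$ for all but a fraction $\beta<1/6$ of the pairs $(x,x')$.
Then there is $a\in\ZZ_m$ such that $\tau(x)=ax$ for all but at most $2\beta m$ values of $x$.
\end{lemma}

Finally, we collect three bounds on permanents. For $0\leq p\leq1$ let
$$\psi(p)=1+\int_0^1\ln(p+(1-p)t)\,dt=\frac{p\ln(1/p)}{1-p}.$$
This function is increasing and concave, with $\psi(0)=0$ and $\psi(1)=1$. It satisfies
\begin{equation}\label{eqpsi}
\psi(p)\leq p(1+\ln(1/p)),\qquad\qquad\frac{\psi(p)}{\sqrt p}=\frac{t}{\sinh t}\leq1\quad\mbox{for }p=e^{-2t}.
\end{equation}

\begin{lemma}\label{Lemma_per}
Let $P$ be a non-negative $m\times m$ matrix whose rows sum to one. Then
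\begin{align}
\ln\per P&\leq-m+\sum_i\psi\big(\max_jP_{ij}\big),\label{eqper1}\\
\ln\per P&\leq-m+e^4\sum_{i,j}P_{ij}\psi(P_{ij}),\label{eqper2}\\
\ln\per P&\leq-\sum_iP_{ii}(1-P_{ii}).\label{eqper3}
\end{align}
\end{lemma}
\begin{proof}
We may assume that $\per P>0$.
Choose a permutation $\sigma$ with probability proportional to $\prod_iP_{i\sigma(i)}$.
Its entropy satisfies $\ln\per P=H(\sigma)+\sum_i\E\ln P_{i\sigma(i)}$.
Let $T$ be a row-stochastic matrix such that all $T_{i\sigma(i)}$ are positive almost surely.
Give the rows independent uniform times $t_i\in[0,1]$, and reveal $\sigma$ in order of decreasing time.
Let $U_i$ be the sum of $T_{ij}$ over the columns $j$ that are still unused when row $i$ is reached.
The chain rule and the non-negativity of relative entropy give $H(\sigma)\leq\sum_i\E\ln(U_i/T_{i\sigma(i)})$.
Given $\sigma$ and $t_i$, the mean of $U_i$ is $T_{i\sigma(i)}+(1-T_{i\sigma(i)})t_i$.
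By Jensen's inequality,
$$m+\ln\per P\leq\sum_i\E\left[\psi(T_{i\sigma(i)})-\ln\frac{T_{i\sigma(i)}}{P_{i\sigma(i)}}\right].$$
The choice $T=P$ gives~(\ref{eqper1}).
For $T_{ij}=\pr[\sigma(i)=j]$ the right-hand side equals
$$\sum_{i,j}\Big(T_{ij}\psi(T_{ij})-\big[T_{ij}\ln(T_{ij}/P_{ij})-T_{ij}+P_{ij}\big]\Big).$$
The square bracket is non-negative.
If $T_{ij}\geq e^2P_{ij}$, then it is at least $T_{ij}$, and the summand is at most zero.
Otherwise $T_{ij}\psi(T_{ij})\leq e^4P_{ij}\psi(P_{ij})$, as $\psi$ is increasing and concave. This proves~(\ref{eqper2}).

For~(\ref{eqper3}), let $\beta_i=1-P_{ii}$.
Independently for each $i$, choose a target $t(i)=j\neq i$ with probability $P_{ij}/\beta_i$ (arbitrarily if $\beta_i=0$),
and independently mark $i$ with probability $\beta_i$.
Consider the map that sends marked indices to their targets and fixes the others.
It is a bijection with probability $\per P$, and this happens exactly when the marked set is a union of cycles of $t$.
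Given $t$, an index on no cycle contributes a factor $1-\beta_i$ to this probability,
and a cycle $C$ contributes $\prod_{i\in C}(1-\beta_i)+\prod_{i\in C}\beta_i$.
All cycles have length at least two, so the Cauchy--Schwarz inequality gives
$\per P\leq\prod_i((1-\beta_i)^2+\beta_i^2)^{1/2}\leq\exp(-\sum_i\beta_i(1-\beta_i))$.
\end{proof}

\section{The second moment argument}\label{Sec_second}

\subsection{The first moment}

For a labelling $f$ let $r_f(c)$ be the number of pairs of vertices that have colour $c$ under $\chi_f$. Put
$$D=\frac Nm,\qquad w_f=\prod_c\frac{r_f(c)}D,\qquad\pi=D^m\Big/\binom Nm.$$
The numbers $r_f(c)$ have average $D$, so $w_f\leq1$.
The labelling $f$ is rainbow for exactly $\prod_cr_f(c)$ graphs.
Writing $\bar w$ for the mean of $w_f$ over all labellings, we obtain
\begin{equation}\label{eqfirst}
\pr[f\mbox{ is rainbow}]=\pi w_f,\qquad\E[Z]=(q)_n\pi\bar w.
\end{equation}

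\begin{proof}[Proof of part 2 of Theorem~\ref{Thm_rainbow}]
We have $(N+1)\binom Nm\geq D^m(1-m/N)^{-(N-m)}\geq D^me^{m(1-m/N)}$.
Together with~(\ref{eqq}) this gives
$$\ln\E[Z]\leq n\ln m-m(1-m/N)+O(n).$$
If $m\leq n^{1+\eps/2}$, the right-hand side is at most $-(\eps/2-o(1))n\ln n$.
Otherwise it is at most $-m/4$. Markov's inequality completes the proof.
\end{proof}

{\em From here to the end of Section~\ref{Sec_cluster} we assume that $m\leq2n\ln n$, unless stated otherwise.}
Then $n/(5\ln n)\leq D\leq O(n)$, and
\begin{equation}\label{eqpi}
\pi=\frac{m!}{m^m}\cdot\frac{N^m}{(N)_m}\sim\frac{m!}{m^m}\exp\left(\frac{m^2}{2N}\right),\qquad\pi\geq e^{-m}.
\end{equation}
Call $f$ \emph{regular} if $|r_f(c)-D|\leq n^{0.51}$ for all $c$. In this case $r_f(c)=(1+O(n^{-0.48}))D$.

\begin{lemma}\label{Lemma_regular}
A random labelling is regular \wop\ Moreover, $\bar w\geq\exp(-n^{o(1)})$.
\end{lemma}
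\begin{proof}
By {\bf B1} we have $|\E r_f(c)-D|\leq1$, and by {\bf B2} a move changes $r_f(c)$ by at most $2\Delta$.
Hence for every fixed small $\eta>0$, Lemma~\ref{Lemma_conc} shows that \wop\ $|r_f(c)-D|\leq n^{1/2+\eta}$ for all $c$.
The numbers $r_f(c)/D-1$ sum to zero, so on this event
$\ln w_f\geq-\sum_c(r_f(c)/D-1)^2\geq-n^{3\eta}$.
\end{proof}

\subsection{Pairs of labellings: proof of Theorem~\ref{Thm_rainbow}}

For labellings $f,g$ let $B=B(f,g)$ be the $m\times m$ matrix whose entry $B_{cc'}$ counts the pairs $uv$ with $\chi_f(uv)=c$ and $\chi_g(uv)=c'$.
Its row sums are $r_f$ and its column sums are $r_g$.
If $f$ is regular, define $P=P(f,g)$ by $P_{cc'}=B_{cc'}/r_f(c)$.
Given that $f$ is rainbow, $G(n,m)$ consists of one uniformly random pair from each colour class of $\chi_f$, chosen independently.
We call this the \emph{planted model}. It follows that
\begin{equation}\label{eqplanted}
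\pr[g\mbox{ is rainbow}\mid f\mbox{ is rainbow}]=\per P.
\end{equation}
We measure the correlation between $f$ and $g$ by their \emph{energy} and their \emph{overlap},
$$\cE(f,g)=\|B\|_F^2,\qquad y(f,g)=\frac1N\sum_c\max_{c'}B_{cc'}.$$
Thus $y(f,g)$ is the largest fraction of pairs on which $\chi_g$ agrees with a function of $\chi_f$.
Call $(f,g)$ \emph{generic} if
$$\|B-(D/m)J\|\leq n^{0.51}\qquad\mbox{and}\qquad\cE(f,g)\leq N+D^2+n^{7/4}.$$
In Section~\ref{Sec_generic} we show that generic pairs contribute no more than independent events would.

\begin{proposition}\label{Prop_generic}
A random pair is generic \wop\
If $f,g$ are regular and $(f,g)$ is generic, then $\per P\leq(1+o(1))\pi w_g$.
\end{proposition}

The other pairs are controlled by two tail bounds, whose proofs are in Section~\ref{Sec_tails}.
In both, $f$ is a fixed regular labelling and $g$ is a random labelling.

\begin{proposition}\label{Prop_energy}
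There are constants $C_1,c_1>0$ such that $\pr[\cE(f,g)\geq x]\leq\exp(-c_1\sqrt{x/n})$ for all $x\geq C_1n^2$.
\end{proposition}

\begin{proposition}\label{Prop_overlap}
Uniformly for $\ln^{-6}n\leq y\leq1$ we have $\pr[y(f,g)\geq y]\leq\exp(-(1-o(1))\sqrt y\,n\ln n)$.
\end{proposition}

Let $\delta=10^{-3}$.
The \emph{local cluster} of $f$ is the set of rainbow labellings $g$ with $y(f,g)>1-\delta$.
By~(\ref{eqplanted}), its expected size in the planted model is
$$C(f)=\sum_{g:\,y(f,g)>1-\delta}\per P(f,g).$$

\begin{corollary}\label{Cor_second}
Let $\cG$ be a set of regular labellings that contains a random labelling \wop\
Then $Z\sim\E[Z]$ \whp\ under either of the following assumptions.
\begin{enumerate}
\item[(a)] $m\leq(1-\eps)n\ln n$.
\item[(b)] $m\leq(1+o(1))n\ln n$ and $\max_{f\in\cG}C(f)=o(\E[Z])$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $Z'$ count the rainbow labellings in $\cG$.
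Since $w_f\leq1$ and $\bar w\geq\exp(-n^{o(1)})$, we have $\E[Z']\sim\E[Z]$.
By Chebyshev's inequality for $Z'$ and Markov's inequality for $Z-Z'$, it suffices to prove that
$$\E[Z'^2]=\sum_{f,g\in\cG}\pi w_f\per P(f,g)\leq(1+o(1))\E[Z]^2.$$
By Proposition~\ref{Prop_generic} and~(\ref{eqfirst}), the generic pairs contribute at most $(1+o(1))\E[Z]^2$.
By~(\ref{eqpi}) and Lemma~\ref{Lemma_regular}, a set $\mathcal X\subset\cG^2$ contributes $o(\E[Z]^2)$ provided that a random pair satisfies
\begin{equation}\label{eqneg}
\E\big[\one_{\mathcal X}\cdot e^m\per P\big]\leq\exp(-n^{\Omega(1)}).
\end{equation}

First consider the non-generic pairs with $y(f,g)\leq\ln^{-6}n$.
Their energy is at most $2DN\ln^{-6}n$, because $r_f(c)\leq2D$.
The non-zero entries of $P$ are at least $1/N$, so~(\ref{eqpsi}) and~(\ref{eqper2}) give
$$e^m\per P\leq\exp\big(O(\ln n)\cdot\cE(f,g)/D^2\big).$$
If $\cE(f,g)\leq C_1n^2$, this is $\exp(O(\ln^3n))$, and~(\ref{eqneg}) follows because a random pair is generic \wop\
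Now let $C_1n^2\leq x\leq2DN\ln^{-6}n$. Then
$$\frac{x\ln n}{D^2}\Big/\sqrt{\frac xn}\leq\frac{(n/D)^{3/2}}{\ln^2n}=O(\ln^{-1/2}n).$$
By Proposition~\ref{Prop_energy}, the pairs with energy in $[x,2x]$ contribute $\exp(-\Omega(\sqrt n))$ to~(\ref{eqneg}),
and $O(\ln n)$ such intervals suffice.

Next consider the pairs with a given overlap $y>\ln^{-6}n$. There are at most $N$ possible values of $y$.
As $f$ is regular, the average $\bar y$ of the row maxima of $P$ is $(1+o(1))y$.
By~(\ref{eqper1}) and concavity, $e^m\per P\leq\exp(m\psi(\bar y))$.
So by Proposition~\ref{Prop_overlap} these pairs contribute at most
\begin{equation}\label{eqmiddle}
\exp\big(m\psi(\bar y)-(1-o(1))\sqrt y\,n\ln n\big)
\end{equation}
to~(\ref{eqneg}).
Under (a), the bound $\psi(\bar y)\leq\sqrt{\bar y}$ shows that~(\ref{eqmiddle}) is $\exp(-\Omega(n/\ln^2n))$ for every such $y$, and we are done.
Under (b) the same holds for $y\leq1-\delta$, because then~(\ref{eqpsi}) gives $\psi(\bar y)\leq(1-\Omega(1))\sqrt{\bar y}$.
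The pairs with $y>1-\delta$ contribute at most $\sum_{f\in\cG}\pi w_fC(f)=o(\E[Z]^2)$ to $\E[Z'^2]$.
\end{proof}

Part 1 of Theorem~\ref{Thm_rainbow} is case (a), with $\cG$ the set of all regular labellings.

\subsection{Reaching the threshold: proof of Theorem~\ref{Thm_harm}}

Now let $Q=\ZZ_m$ and $\chi(xy)=x+y$.
The colour classes are matchings. They have size $(m-1)/2$ if $m$ is odd, and size $m/2$ or $m/2-1$ if $m$ is even.
So $\chi$ is $1$-balanced.
The following two statements are proved in Section~\ref{Sec_cluster}.

\begin{proposition}\label{Prop_mean}
If $n\leq m\leq2n\ln n$, then $\E[Z]\sim m\varphi(m)\lambda$.
\end{proposition}

\begin{proposition}\label{Prop_cluster}
If $0.9n\ln n\leq m\leq2n\ln n$, then \wop\ a random labelling $f$ is regular and satisfies
$$C(f)\leq m\varphi(m)\left(\exp\big(2nme^{-2m/n}\big)+o(1)\right).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_harm}]
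By passing to subsequences we may treat each range of $m$ separately.

Suppose that $\lambda\to0$. By part 2 of Theorem~\ref{Thm_rainbow} we may assume that $m\leq2n\ln n$.
The labels of a harmonious labelling $f$ do not lie in a coset of a proper subgroup, since the edge sums cover $\ZZ_m$.
Hence the $m\varphi(m)$ harmonious labellings $af+b$ are distinct.
So $\pr[Z>0]\leq\E[Z]/(m\varphi(m))\sim\lambda$ by Proposition~\ref{Prop_mean}.

Suppose that $\lambda\to\infty$.
Since $\ln\lambda\leq n\ln m-m(1-2/n)$, we have $m\leq(1+o(1))n\ln n$.
If $m\leq0.9n\ln n$, then Theorem~\ref{Thm_rainbow} and Proposition~\ref{Prop_mean} give the assertion.
For $0.9n\ln n\leq m\leq2n\ln n$, Stirling's formula gives
\begin{equation}\label{eqStirling}
\ln\lambda=n\ln m-m+o(n).
\end{equation}
By Propositions~\ref{Prop_mean} and~\ref{Prop_cluster}, case (b) of Corollary~\ref{Cor_second} applies as soon as
$\exp(2nme^{-2m/n})=o(\lambda)$.
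If $m\geq n\ln m-n$, then $2nme^{-2m/n}\leq2e^2n/m=o(1)$, which suffices.
Otherwise $\lambda\geq e^{n/2}$ by~(\ref{eqStirling}), while $2nme^{-2m/n}\leq n^{0.3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_window}]
Let $\lambda_0(m)=\lambda(n,m)\varphi(m)/m$.
The classical bound $\varphi(m)=\Omega(m/\ln\ln m)$ gives $\lambda_0\leq\lambda\leq O(\ln\ln n)\lambda_0$.
Uniformly for $0.9n\ln n\leq m\leq n^2/3$,
$$\frac{\lambda_0(m+1)}{\lambda_0(m)}=\frac{m+1}{m+1-n}\left(\frac m{m+1}\right)^{m+2}e^{2/n}=e^{-1}+o(1).$$
With~(\ref{eqStirling}) this yields $m^*\sim n\ln n$ and $m^*=n\ln m^*+o(n)$, whence the formula for $m^*$.
It also shows that in this range $\lambda\to\infty$ if $m^*-m\to\infty$, and $\lambda\to0$ if $m\geq m^*+2\ln\ln\ln n$.
Smaller values of $m$ are covered by Theorem~\ref{Thm_rainbow}.
\end{proof}

\section{Generic pairs: proof of Proposition~\ref{Prop_generic}}\label{Sec_generic}

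\subsection{Outline}

Even for generic pairs, the bound~(\ref{eqper2}) loses a factor that tends to infinity.
We therefore need a sharper estimate, which we prove in Section~\ref{Sec_sharp}.

\begin{lemma}\label{Lemma_sharp}
Let $A$ be a real $m\times m$ matrix with $\|A\|\leq m^{-2/5}$ and $\|A\|_F^2\leq m^{1/20}$.
Suppose that there are real vectors $a,b$ with $A^Ta=Ab=0$ and $\|a-\one\|^2+\|b-\one\|^2\leq m^{1/20}$.
Then, uniformly as $m\to\infty$,
$$\per(J+mA)\leq(1+o(1))\,m!\,\exp(\|A\|_F^2/2).$$
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{Prop_generic}]
Let $(f,g)$ be a random pair.
By {\bf B1}, a given pair of vertices receives a given colour with probability $(1+O(1/D))/m$.
Hence $\|\E B-(D/m)J\|=O(1)$.
A move changes $B$ by the difference of two non-negative matrices, each with row and column sums at most $2\Delta$ and total sum at most $2n$.
The change therefore has operator norm at most $4\Delta$.
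By the coupling in the proof of Lemma~\ref{Lemma_conc}, the same bound holds for the $2n$ increments of the Doob martingale of $B$.
Lemma~\ref{Lemma_Azuma} now gives $\|B-(D/m)J\|\leq n^{0.51}$ \wop

The expected energy is $\sum_{e,e'}\pr[\chi_f(e)=\chi_f(e')]^2$, where $e,e'$ range over the pairs of vertices.
The probability is $1$ if $e=e'$, it is $O(1/n)$ if $e,e'$ share one vertex, and it is at most $(1+O(1/D))/m$ if they are disjoint.
So $\E\,\cE(f,g)\leq N+D^2+O(n)$.
Let $k=\lceil n^{0.1}\rceil$.
If $B_{cc'}\geq2\Delta k$, then some $k$ disjoint pairs of $\chi_f$-colour $c$ all have $\chi_g$-colour $c'$.
Given $f$, this has probability at most $(\Delta n)^k(2/m)^k/k!=O(1)^k/k!$.
Thus \wop\ all entries of $B$ are $O(n^{0.1})$, in which case a move changes the energy by $O(n^{1.1})$.
By Lemma~\ref{Lemma_conc} the pair is generic \wop

For the second assertion let $a=r_f/D$, $b=r_g/D$ and
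$$A=\diag(a)^{-1}\frac BD\diag(b)^{-1}-\frac Jm.$$
As $B$ has row sums $r_f$ and column sums $r_g$, we have $A^Ta=Ab=0$.
Regularity gives $\|a-\one\|^2+\|b-\one\|^2\leq2mn^{1.02}/D^2\leq m^{1/20}$.
It also shows that $A$ differs from $\diag(a)^{-1}(B/D-J/m)\diag(b)^{-1}$ by a matrix of Frobenius norm $O(n^{-0.48})$.
Since the pair is generic and $\|B/D-J/m\|_F^2=\cE(f,g)/D^2-1$, we obtain
$$\|A\|=O(n^{-0.48}),\qquad\|A\|_F^2\leq m^2/N+o(1)=O(\ln^2n).$$
Finally, $P=m^{-1}(J+mA)\diag(b)$. So Lemma~\ref{Lemma_sharp} and~(\ref{eqpi}) give
\[\per P=w_gm^{-m}\per(J+mA)\leq(1+o(1))\pi w_g.\qedhere\]
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_sharp}}\label{Sec_sharp}

Write $\alpha=m^{-2/5}$, $L=m^{1/20}$ and $F=\|A\|_F^2$.
Let $\mu_k$ be the sum of the permanents of all $k\times k$ submatrices of $A$, with $\mu_0=1$, and let $M(z)=\sum_k\mu_kz^k$.
Expanding the permanent gives
$$\frac{\per(J+mA)}{m!}=\sum_{k=0}^m\mu_k\frac{m^k}{(m)_k}.$$
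We claim that, uniformly for complex $|z|\leq4$,
\begin{equation}\label{eqM}
|M(z)|\leq(1+o(1))\exp(|z|^2F/2).
\end{equation}
This implies the lemma.
Indeed, Cauchy's estimate on the circles of radius $1$ and $4$ gives $|\mu_k|\leq2e^{F/2}$ and $|\mu_k|\leq2\cdot4^{-k}e^{8L}$.
Moreover, $m^k/(m)_k$ is at most $e^k$, and it is $1+O(k^2/m)$ for $k\leq m^{1/4}$. Therefore
$$\left|\frac{\per(J+mA)}{m!}-M(1)\right|\leq\sum_{k\leq m^{1/4}}O(k^2/m)e^{F/2}+\sum_{k>m^{1/4}}2(e/4)^ke^{8L}=o(e^{F/2}).$$

To prove~(\ref{eqM}), write
$$W=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}=U\diag(\nu_1,\ldots,\nu_{2m})U^T$$
with $U$ real orthogonal. The eigenvalues $\nu_j$ are the singular values $s_1,\ldots,s_m$ of $A$ and their negatives.
Let $S=U\diag(\sqrt{z\nu_j})$, with any choice of complex square roots, so that $\|S\|^2\leq4\alpha$.
Let $\xi$ be a standard Gaussian vector in $\mathbb R^{2m}$ and let $\zeta=S\xi$.
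Then $\E[\zeta_u\zeta_v]=zW_{uv}$, and Wick's formula gives
$$M(z)=\E\prod_{u=1}^{2m}(1+\zeta_u).$$
We record three properties of $\zeta$.
\begin{enumerate}
\item We have $\sum_u\zeta_u^2=z\sum_j\nu_j\xi_j^2$.
\item The vector $(a,b)$ lies in the kernel of $W$, and hence in that of $S^T$.
So $\sum_u\zeta_u=(\one-(a,b))^TS\xi$ is a linear form in $\xi$ whose coefficient vector has squared norm at most $4\alpha L$.
\item Since $\E\zeta_u^2=0$, the distribution of $\zeta_u$ is invariant under rotations of $\mathbb C$.
The variances $v_u=\E|\zeta_u|^2$ are the diagonal entries of $|z|U\diag(|\nu_j|)U^T$.
Hence $v_u\leq4\alpha$ and $\sum_uv_u^2\leq16\|W\|_F^2\leq32L$.
\end{enumerate}

For $x\in\mathbb C$ let $h_0(x)=\ln|1+x|-\re(x-x^2/2)$.
This function is harmonic in the unit disc and vanishes to third order at $0$.
Also $h_0(x)\leq|x|^2$ everywhere, because $\ln|1+x|\leq\re x+|x|^2/2$.
Fix a smooth radial function $\omega:\mathbb C\to[0,1]$ that is $1$ for $|x|\leq1/4$ and $0$ for $|x|\geq1/2$. Put
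$$h(x)=\omega(x)h_0(x)+(1-\omega(x))|x|^2,\qquad h_1(x)=\frac{|x|^4}{1+|x|^2}.$$
Then $h\geq h_0$, and both $\|\nabla h\|^2$ and $\|\nabla h_1\|^2$ are $O(h_1)$. Define
$$X=-\frac{\re z}2\sum_j\nu_j\xi_j^2,\qquad Y=\re\sum_u\zeta_u+\sum_uh(\zeta_u),\qquad H=\sum_uh_1(\zeta_u).$$
Let $t=m^{1/10}$ and $t'=t/(t-1)$. By property 1 and H\"older's inequality,
\begin{equation}\label{eqHolder}
\ln|M(z)|\leq\ln\E e^{X+Y}\leq\frac1{t'}\ln\E e^{t'X}+\frac1t\ln\E e^{tY}.
\end{equation}
The first term on the right equals
$$-\frac1{2t'}\sum_{i=1}^m\ln\big(1-(t's_i\re z)^2\big)\leq(1+O(1/t))\frac{|z|^2F}2=\frac{|z|^2F}2+o(1).$$

It remains to show that the second term is at most $o(1)$.
The function $\omega h_0$ has mean zero on each circle around $0$, and $(1-\omega(x))|x|^2=O(|x|^6)$.
So property 3 gives $\E Y=O(\sum_uv_u^3)=O(\alpha L)$ and $\E H=O(\sum_uv_u^2)=O(L)$.
By property 2 and the chain rule, there is an absolute constant $C$ such that the gradients with respect to $\xi$ satisfy
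$$\|\nabla Y\|^2\leq C\alpha(L+H),\qquad\|\nabla H\|^2\leq C\alpha H.$$
Let $\theta=2Ct^2\alpha=o(1)$. The expectation $\E e^{\theta H}$ is finite since $H\leq4\alpha\|\xi\|^2$.
Lemma~\ref{Lemma_Pisier} and Jensen's inequality give
$$\E e^{\theta H}\leq e^{\theta\E H}\,\E e^{2C\theta^2\alpha H}\leq e^{\theta\E H}\big(\E e^{\theta H}\big)^{1/2}.$$
Thus $\ln\E e^{\theta H}\leq2\theta\E H=O(\theta L)$.
A second application of Lemma~\ref{Lemma_Pisier} yields
$$\ln\E e^{tY}\leq t\E Y+\theta L+\ln\E e^{\theta H}=O(t^2\alpha L)=o(1).$$
Substituting this into~(\ref{eqHolder}) proves~(\ref{eqM}).\qed

\section{Correlated pairs: proof of Propositions~\ref{Prop_energy} and~\ref{Prop_overlap}}\label{Sec_tails}

\subsection{Proof of Proposition~\ref{Prop_energy}}

Split $V$ into four parts of size at most $\lceil n/4\rceil$.
For each of the six unions $U$ of two parts, let $B^U$ be the contribution to $B$ of the pairs inside $U$.
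Then $B\leq\sum_UB^U$ entrywise.
So if $\cE(f,g)\geq x$, then $\|B^U\|_F^2\geq x/36$ for some $U$.

Fix $U$ and expose $g$ on $U$ one vertex at a time.
Let $M_t$ be the contribution of the pairs among the first $t$ vertices, and let $H=M_{t+1}-M_t$.
By {\bf B2} we have $\|H\|_F^2\leq\Delta n$. Moreover,
$$\|M_{t+1}\|_F^2-\|M_t\|_F^2=2\langle M_t,H\rangle+\|H\|_F^2\geq0.$$
Each of the at most $n$ new pairs falls into a row determined by $f$, and this row of $M_t$ has sum at most $\Delta n$.
The pair falls into any given column with conditional probability at most $\Delta/(q-t)\leq3\Delta/n$.
Hence, for a suitable constant $C_0$, the increment has conditional mean at most $C_0n$.
As long as $\|M_t\|_F^2<x/36$, the Cauchy--Schwarz inequality also bounds the increment by $b=C_0\sqrt{nx}$.

Stop the process when $\|M_t\|_F^2$ first reaches $x/36$, and let $X$ be the final value of $\|M_t\|_F^2$.
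As $e^u\leq1+2u$ on $[0,1]$, we obtain $\E e^{X/b}\leq\exp(2C_0n^2/b)$. Therefore
$$\pr[\cE(f,g)\geq x]\leq6\exp\left(-\frac{x/36-2C_0n^2}{C_0\sqrt{nx}}\right),$$
which gives the assertion with $C_1=144C_0$.\qed

\subsection{Proof of Proposition~\ref{Prop_overlap}}

We show that a labelling of overlap at least $y$ has a short description on about $\sqrt y\,n$ vertices.
Let $\gamma=\ln^{-7}n$ and $s=\lceil\sqrt{y-4\gamma}\,(n-1)\rceil\sim\sqrt y\,n$.

Suppose that $y(f,g)\geq y$.
Then there is a map $\tau$ on the colours such that at least $yN$ pairs $e$ satisfy $\chi_g(e)=\tau(\chi_f(e))$.
Discard those whose $\chi_f$-colour occurs fewer than $\gamma D$ times among them.
The remaining pairs form a graph $\Gamma$ with at least $(y-\gamma)N$ edges.
The vertices of degree less than $\gamma n$ in $\Gamma$ meet at most $\gamma n^2\leq3\gamma N$ edges.
So the other vertices span at least $(y-4\gamma)N$ edges, and we can choose a set $S$ of $s$ vertices of degree at least $\gamma n$.

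We claim that there are sets $R,R'\subset V$ with $|R|\leq n^{2/3}$ and $|R'|\leq\lceil\ln^9n\rceil$ that have the following properties.
\begin{description}
\item[R1.] Each $\chi_f$-colour that occurs in $\Gamma$ occurs on an edge of $\Gamma$ inside $R$.
\item[R2.] Each $\chi_f$-colour occurs on at most $\ln^{10}n$ pairs inside $R$.
\item[R3.] Each vertex of $S$ has a $\Gamma$-neighbour in $R'$.
\end{description}
To see this, put each vertex into $R$ independently with probability $p=(\ln^9n/D)^{1/2}$. Then $|R|\leq n^{2/3}$ \whp\
Each colour that occurs in $\Gamma$ does so on a matching of size at least $\gamma D/(2\Delta)$.
So {\bf R1} fails with probability at most $m\exp(-\ln^2n/(2\Delta))=o(1)$.
Each colour class of $\chi_f$ is a union of at most $2\Delta$ matchings of size at most $2D$, so {\bf R2} holds \whp\ by the Chernoff bound.
Finally, $\lceil\ln^9n\rceil$ independent random vertices violate {\bf R3} with probability at most $n\exp(-\ln^2n)$.

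We now count the possibilities for $S$ and $g|_S$.
There are $\exp(O(n^{2/3}\ln n))$ choices for $R$, $R'$ and the labels on $R\cup R'$.
There are $\binom ns=\exp(O(s\ln\ln n))$ choices for $S$.
For each $v\in S$ we specify a $\Gamma$-neighbour $u\in R'$ and an edge $e$ of $\Gamma$ inside $R$ with $\chi_f(e)=\chi_f(uv)$.
By {\bf R2}, this amounts to $\ln^{O(1)}n$ choices.
Then $\chi_g(uv)=\chi_g(e)$ is known, and so is $g(u)$. By {\bf B2} at most $\Delta$ values remain for $g(v)$.

Thus $g$ extends one of $\exp(O(s\ln\ln n))$ partial labellings on $s$ vertices, from a list that depends only on $f$ and $y$.
A random labelling extends each of them with probability at most $1/(q)_s\leq(e/n)^s$.
The union bound completes the proof.\qed

\section{Sums in $\ZZ_m$: proof of Propositions~\ref{Prop_mean} and~\ref{Prop_cluster}}\label{Sec_cluster}

Throughout this section $Q=\ZZ_m$, $\chi(xy)=x+y$ and $I=f(V)$.

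\subsection{Proof of Proposition~\ref{Prop_mean}}

Let $f$ be a random labelling and $Y=\sum_c(r_f(c)-D)^2$.
Two pairs that share exactly one vertex have different colours.
From the sizes of the colour classes, two disjoint pairs have the same colour with probability $1/(m-2)+O(m^{-3})$. Hence
\begin{equation}\label{eqEY}
\frac{\E Y}{D^2}=\frac{m^2}N+\frac{m^2}N\binom{n-2}2\left(\frac1{m-2}+O(m^{-3})\right)-m=2\left(\frac mn-1\right)^2+o(1).
\end{equation}

To show that $Y$ is concentrated we use Lemma~\ref{Lemma_conc} three times.
A move either preserves $I$ or exchanges one element $x$ for another element $x'$.
First, \wop\ every element of $\ZZ_m$ has $n^2/m+O(n^{0.51})$ ordered representations as a sum of two elements of $I$,
and every non-zero element has that many as a difference.
Indeed, these counts have mean $n^2/m+O(1)$ and change by $O(1)$ in a move.

Second, for $z\in\ZZ_m$ let
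$$T(z)=\#\{(x_1,x_2,x_3)\in I^3:x_1+x_2-x_3=z\}-2(n-n^2/m)\one\{z\in I\}.$$
The last term compensates for the $n$ representations of zero as a difference.
On the above event, the element removed in a move and the element inserted each account for $3n^2/m+O(n^{0.51})$ in $T(z)$.
So the move changes $T(z)$ by $O(n^{0.51})$.
By translation invariance $\E T(z)$ does not depend on $z$.
Hence \wop\ $|T(z)-T(z')|\leq n^{1.02}$ for all $z,z'$.

Third, we have $T(z)=2\sum_{u\in I}r_f(u+z)+O(n)$.
Thus exchanging $x$ for $x'$ changes $Y$ by $T(x')-T(x)+O(n)$.
It follows that \wop\ $|Y-\E Y|\leq n^{1.53}=o(D^2)$.

For regular $f$, Taylor's formula gives $\ln w_f=-(1+O(n^{-0.48}))Y/(2D^2)$.
By~(\ref{eqEY}), \wop\ $\ln w_f=-(m/n-1)^2+o(1)$.
As $w_f\leq1$ always and $(m/n-1)^2=O(\ln^2n)$, we conclude that $\bar w\sim\exp(-(m/n-1)^2)$.
Since $m^2/(2N)=m^2/n^2+o(1)$, the assertion follows from~(\ref{eqfirst}) and~(\ref{eqpi}).\qed

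\subsection{The local cluster: proof of Proposition~\ref{Prop_cluster}}

Let $\hat I(k)$, $k\in\ZZ_m$, be the Fourier coefficients of the indicator function of $I$, normalised so that $\hat I(0)=n$.
Call $f$ \emph{uniform} if it is regular and $|\hat I(k)|\leq n^{0.51}$ for all $k\neq0$.
These coefficients have mean zero and change by at most $2$ in a move, so a random labelling is uniform \wop\
Fix a uniform $f$.
We first show that its local cluster stays close to its affine images.

\begin{lemma}\label{Lemma_affine}
If $y(f,g)>1-\delta$, then there are $a,b\in\ZZ_m$ such that $g(v)=af(v)+b$ for all but at most $0.013n$ vertices $v$.
\end{lemma}
\begin{proof}
Choose $\tau:\ZZ_m\to\ZZ_m$ such that $g(u)+g(v)=\tau(f(u)+f(v))$ for all but at most $\delta N$ pairs.
Let $v_1,\ldots,v_4$ be independent random vertices, and let $c_i=f(v_i)+f(v_{i+1})$, with indices modulo $4$.
Then $c_4=c_1-c_2+c_3$. So with probability at least $1-4\delta-o(1)$,
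\begin{equation}\label{eqquad}
\tau(c_1)+\tau(c_3)=\sum_{i=1}^4g(v_i)=\tau(c_2)+\tau(c_1-c_2+c_3).
\end{equation}
By Parseval's identity, the $\chi^2$-divergence of the law of $(c_1,c_2,c_3)$ from the uniform law on $\ZZ_m^3$ is
$$n^{-8}\sum_{(k_1,k_2,k_3)\neq0}\big|\hat I(k_1)\hat I(k_1+k_2)\hat I(k_2+k_3)\hat I(k_3)\big|^2\leq4n^{-8}n^{1.02}(mn)^3=o(1).$$
Here we used that one of the four frequencies is non-zero, that the other three determine $(k_1,k_2,k_3)$, and that $\sum_k|\hat I(k)|^2=mn$.
Thus the two outer expressions in~(\ref{eqquad}) agree for all but at most a $5\delta$-fraction of the triples in $\ZZ_m^3$.
Fix a value of $c_2$ for which this remains true, and apply Lemma~\ref{Lemma_BLR} to $x\mapsto\tau(x+c_2)-\tau(c_2)$.
We obtain $a,b'$ with $\tau(c)=ac+b'$ for all but at most $10\delta m$ colours $c$.

As $f$ is regular, the exceptional colours occur on at most $11\delta N$ pairs.
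Hence $g(u)+g(v)=a(f(u)+f(v))+b'$ fails for at most $12\delta N$ pairs.
Some vertex $v$ lies in at most $12\delta n$ of them, and we take $b=b'+af(v)-g(v)$.
\end{proof}

To bound $C(f)$ we sum over $a$, $b$, the set $S=\{v:g(v)\neq af(v)+b\}$ of size $s\leq0.013n$, and the labels on $S$.

Suppose that $a$ is not a unit.
Then the pairs that avoid $S$ take at most $m/2$ colours under $\chi_g$.
So $g$ can be rainbow only if at least $m/2$ edges meet $S$.
In the planted model the number of such edges is a sum of independent indicators with mean at most $(1+o(1))sn/D\leq0.03m$.
The Chernoff bound gives $\per P\leq(0.06e)^{m/2}\leq e^{-0.9m}$.
There are at most $m^22^nm^{0.013n}\leq e^{0.1m}$ such labellings $g$, so together they contribute $o(1)$.

Now fix one of the $m\varphi(m)$ pairs $(a,b)$ in which $a$ is a unit.
Reorder the columns of $P$ so that the entries $P_{c,ac+2b}$ form the diagonal, and let $\beta_c=1-P_{c,ac+2b}$.
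A pair with exactly one vertex in $S$ is counted off the diagonal, and a pair that avoids $S$ is counted on it. Hence
$$\sum_c\beta_c\geq(1-O(n^{-0.48}))\frac{s(n-s)}D,\qquad\beta_c\leq\frac{e_S(c)}{r_f(c)},$$
where $e_S(c)=\#\{(u,v)\in S\times V:f(u)+f(v)=c\}\leq s$.
By~(\ref{eqper3}), $\per P\leq\exp(-\sum_c\beta_c(1-\beta_c))$.
\begin{description}
\item[Case 1: $s\leq n^{2/3}$.]
Here $\beta_c=O(n^{-0.3})$, so $\sum_c\beta_c(1-\beta_c)\geq(2m/n-o(1))s$.
The total contribution is at most
$$\sum_{s\geq0}\binom nsm^s\big(2e^{-2m/n}\big)^s\leq\exp\big(2nme^{-2m/n}\big).$$
\item[Case 2: $n^{2/3}<s\leq0.013n$.]
Parseval's identity gives $\sum_ce_S(c)^2\leq s^2n^2/m+sn^{1.02}$.
So $\sum_c\beta_c^2\leq(2s/n+o(1))\cdot2ms/n$, and
$$\sum_c\beta_c(1-\beta_c)\geq\left(1-\frac{3s}n-o(1)\right)\frac{2ms}n\geq1.7s\ln n.$$
As $\binom nsm^s\leq(enm/s)^s\leq n^{1.4s}$, the total contribution is $o(1)$.
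\end{description}
Summing over $(a,b)$ proves the proposition.\qed

\section{Graceful labellings: proof of Proposition~\ref{Prop_graceful}}

We use a trigonometric test of the kind applied to difference bases by Leech~\cite{Leech}.
Suppose that $f$ is a graceful labelling of $G$, and let $\theta=4.5/m$. Then
$$\sum_{uv\in E(G)}\cos\big(\theta(f(u)-f(v))\big)=\sum_{j=1}^m\cos(\theta j)=\frac{\sin4.5}{4.5}\,m+O(1)\leq-0.216m.$$
By the addition formula, one of the vectors $x=(\cos\theta f(v))_v$ and $x=(\sin\theta f(v))_v$ satisfies
$\sum_{uv\in E(G)}x_ux_v\leq-0.108m$.
This sum is affine in each coordinate, so the same inequality holds for some $x\in\{-1,1\}^n$.

For a fixed $x\in\{-1,1\}^n$ and $G=G(n,m)$, the sum has mean at least $-m/(n-1)$.
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding},
it falls $0.105m$ below its mean with probability at most $\exp(-0.105^2m/2)$.
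For $m\geq130n$ this is $o(2^{-n})$, and the union bound completes the proof.\qed

\end{document}
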